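\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sol}{\mathcal{S}^1}
\newcommand{\inte}{\operatorname{int}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}
\newtheorem*{thm}{Main Theorem}

\title{On the topological rigidity of laminations associated to
superattracting quadratic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cabrera proved that a superattracting quadratic polynomial is
determined by the oriented topological type of its Lyubich--Minsky
regular leaf space. We give a short proof of this theorem. It uses a
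single invariant, the relation on the dyadic solenoid that records
which external rays lie on a common leaf. A homeomorphism can change
this relation only by a translation, and invariance under doubling
then shows that the relation does not change at all.
\end{abstract}

\tableofcontents

\section{Introduction}

The backward orbits of a quadratic polynomial $f_c(z)=z^2+c$ form a
compact space $\NN_c$, called its natural extension. Inside it,
Lyubich and Minsky \cite{LM} singled out the \textit{regular leaf
space} $\RR_c$, whose path components are Riemann surfaces. When $c$
is \textit{superattracting}, that is, when the critical point $0$ is
periodic, $\RR_c$ is a lamination obtained by deleting finitely many
points from $\NN_c$. Our purpose is to give a simple proof of the
following theorem of Cabrera \cite{Cab}, in which the homeomorphism is
not assumed to respect the dynamics.

\begin{thm}
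Let $c$ and $c'$ be superattracting parameters. If some homeomorphism
$h:\RR_c\to\RR_{c'}$ preserves the orientation of the leaves, then
$c=c'$.
\end{thm}

The proof in \cite{Cab} has two large parts. The first identifies the
leaves through the dynamic root cycle topologically, by counting
unbounded Fatou components and ends. The second deforms $h$, through a
series of isotopies, into a translation between solenoidal
equipotentials. The first part is needed to control this translation.
Cabrera and Kawahira \cite{CK} later treated infinitely renormalizable
maps with a priori bounds.

We need neither part, because the translation does not have to be
controlled. The external rays in $\RR_c$ are indexed by the dyadic
solenoid $\sol$, a compact abelian group. Let
$E_c\subset\sol\times\sol$ be the set of pairs of rays lying on a
common leaf. The dynamics gives $2E_c=E_c$, and we will see that $h$
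gives $E_{c'}=E_c+(\tau,\tau)$ for some $\tau\in\sol$. Doubling the
last equation shows that $E_c$ is invariant under the translation by
$(\tau,\tau)$. Hence $E_c=E_{c'}$, whatever $\tau$ may be.

\medskip
The paper is arranged as follows.

In Section 2, we recall the classical fact that a superattracting
parameter is determined by the landing pattern of its periodic rays.
This is the only substantial result that we import, and \cite{Cab}
ends with the same fact. It belongs to the Douady--Hubbard theory
\cite{DH} and does not involve inverse limits.

In Section 3, we define $E_c$ and show that a continuous map of the
solenoid is affine up to a motion along leaves. This is a special case
of a theorem of Scheffer \cite{Sch}; for homeomorphisms see also
Keesling \cite{Kee} and Kwapisz \cite{Kw}. We include the short proof.

In Section 4, we show that $E_c$ determines the landing pattern of the
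periodic rays, and that $h$ respects the end at infinity. Both facts
appear in some form in \cite{Cab}; we prove them directly.

In Section 5, we prove the Main Theorem. The idea of comparing ray
portraits through an affine map of the solenoid at infinity is
Cabrera's. His lemma that two orbit portraits differing by a rotation
are equal is the nearest precedent for the doubling argument. What is
new here is to apply such an argument to the whole relation $E_c$, so
that no particular leaf has to be recognized and no isotopy has to be
built. Identifications between rays indexed by a solenoid also occur
in the work of Bedford and Smillie on H\'enon maps \cite{BS}.

\section{Basic theory}

Unless otherwise stated, $c$ and $c'$ are superattracting. The
standard facts below can be found in \cite{Mdyn} and \cite{Mext}.

\subsection{Fatou components and external rays}

Let $K_c$ be the filled Julia set and $P_c\subset\inte K_c$ the cycle
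of $0$. All other cycles in $\C$ are repelling. The components of
$\inte K_c$ are simply connected, so $f_c$ is injective on each of
them except the one containing $0$. That component contains no other
point of $P_c$, so it is mapped into itself only if $c=0$.

Let $\psi_c:\{|w|>1\}\to\C\setminus K_c$ be the inverse B\"ottcher
map, so that $f_c(\psi_c(w))=\psi_c(w^2)$. The Green function $G_c$
equals $\log|\psi_c^{-1}|$ outside $K_c$ and $0$ on $K_c$. It is
continuous and proper on $\C$, and $G_c\circ f_c=2G_c$. The
\textit{external ray} of angle $\theta\in\T=\R/\Z$ is the curve
$s\mapsto\psi_c(e^{s+2\pi i\theta})$, $s>0$.

An angle is \textit{periodic} if it is periodic under doubling, that
is, rational with odd denominator. A ray of periodic angle lands at a
repelling periodic point. The rays landing at such a point all have
periodic angles, with the same period \cite[Lemma 2.3]{Mext}. In
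particular, \emph{no other ray lands together with the ray of angle
$0$}. For periodic angles, we write $\theta\approx_c\eta$ if the two
rays land at the same point.

\subsection{Orbit portraits}

The \textit{orbit portrait} of a repelling cycle lists, for each of
its points, the angles of the rays landing there. Thus the portraits
of $f_c$ are the orbits under doubling of the classes of $\approx_c$.

\begin{proposition}[Douady and Hubbard]\label{rigid}
If the relations $\approx_c$ and $\approx_{c'}$ coincide, then $c=c'$.
\end{proposition}

For completeness, we deduce this from the statements in Milnor's
account \cite[Theorem 1.2, Corollary 1.3 and \S6]{Mext}. A portrait is
\textit{non-trivial} if it is $\{\{0\}\}$ or has at least two rays at
each point.
\begin{itemize}
\item For a non-trivial portrait $\OO$, the parameters having a
repelling cycle with portrait $\OO$ form an open set $W_\OO$, the
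\textit{wake}. Its boundary consists of parameter rays and one
parabolic parameter $r_\OO$.
\item If the wakes of two distinct portraits meet, then one of them
contains the closure of the other.
\item Each hyperbolic component $H$ of the Mandelbrot set contains
exactly one superattracting parameter. It has a non-trivial portrait
$\OO$ with $H\subset W_\OO$ and $r_\OO\in\partial H$, and distinct
components have distinct portraits.
\end{itemize}

\begin{proof}
Let $H\ni c$ and $H'\ni c'$ be the hyperbolic components, with
portraits $\OO$ and $\OO'$. By hypothesis, $c$ and $c'$ lie in the
same wakes. A hyperbolic component is connected and misses the
boundary of every wake, so $H\cup H'\subset W_\OO\cap W_{\OO'}$. If
$\OO\ne\OO'$, we may assume $\overline{W_{\OO'}}\subset W_\OO$. Then
the boundary point $r_\OO\in\overline H$ lies in the open set $W_\OO$,
which is absurd. So $\OO=\OO'$, $H=H'$ and $c=c'$.
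\end{proof}

\section{Inverse limits and solenoids}

\subsection{The regular leaf space}

We use the definitions of \cite[\S3]{LM}. The space $\NN_c$ consists
of the sequences $\hat z=(z_0,z_{-1},\dots)$ in the Riemann sphere
with $f_c(z_{-n-1})=z_{-n}$, and carries the product topology. Put
$\pi_{-n}(\hat z)=z_{-n}$. The sets $\pi_{-n}^{-1}(D)$, with $D$ open,
form a basis of the topology.

A point $\hat z$ is \textit{regular} if the pull back along $\hat z$
of some neighborhood of $z_0$ is eventually univalent. For
superattracting $c$, this means that $z_0\ne\infty$ and
$z_{-n}\notin P_c$ for some $n$. The regular points form an open set
$\RR_c\subset\NN_c$, and the map
$\hat f_c(\hat z)=(f_c(z_0),z_0,z_{-1},\dots)$ is a homeomorphism of
$\RR_c$. The \textit{leaves} are the path components of $\RR_c$. They
are Riemann surfaces on which $\pi_0$ is holomorphic, and this gives
them their orientation.

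\subsection{The dyadic solenoid}

We write the solenoid additively:
$$\sol=\{x=(x_0,x_{-1},\dots): x_{-n}\in\T,\ 2x_{-n-1}=x_{-n}\}.$$
It is a compact connected abelian group, and its subgroup $\{x_0=0\}$
is a Cantor set. Doubling is an automorphism, whose inverse deletes
the first coordinate. So we can multiply by any
$a=m/2^n\in\Z[1/2]$, and $(ax)_0=mx_{-n}$. The map
$\rho(t)=(t,t/2,t/4,\dots)$ is a continuous injective homomorphism
$\R\to\sol$, and $a\rho(t)=\rho(at)$.

\begin{lemma}[Scheffer]\label{affine}
Let $I$ be a compact interval and $g:\sol\times I\to\sol$ a continuous
map. Then there are $a\in\Z[1/2]$, $\tau\in\sol$ and a continuous
function $u:\sol\times I\to\R$ such that
$$g(x,s)=ax+\tau+\rho(u(x,s)).$$
\end{lemma}

\begin{proof}
Let $g_0$ be the first coordinate of $g$. By the Stone--Weierstrass
theorem, there are $n$ and a continuous $F:\T\times I\to\C$ with
$|F(x_{-n},s)-e^{2\pi ig_0(x,s)}|<1$ for all $(x,s)$. Then $F$ has no
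zeros. If $m$ is its winding number along $\T$, the function
$F(\theta,s)e^{-2\pi im\theta}$ has a continuous logarithm. So does
$F(x_{-n},s)e^{-2\pi ig_0(x,s)}$, whose values lie in $\{|w-1|<1\}$.
Hence $g_0(x,s)=mx_{-n}+u(x,s)$ modulo $1$, with $u$ real and
continuous. For $a=m/2^n$, the map $g(x,s)-ax-\rho(u(x,s))$ sends a
connected space into the Cantor set $\{x_0=0\}$, so it is a constant
$\tau$.
\end{proof}

\subsection{Solenoidal rays}

On $\RR_c$ we abbreviate $G_c\circ\pi_0$ to $G$, and on $\RR_{c'}$ we
write $G'$ for the corresponding function. The formula
$$\Phi_c(x,s)=\Bigl(\psi_c\bigl(e^{2^{-n}s+2\pi ix_{-n}}\bigr)\Bigr)_{n\ge0}$$
defines a homeomorphism from $\sol\times(0,\infty)$ onto
$\{G>0\}$, with $G(\Phi_c(x,s))=s$. In particular, each set $\{G>s\}$
with $s>0$ is connected. For fixed $x$, the map
\begin{equation}\label{chart}
s+2\pi it\mapsto\Phi_c(x+\rho(t),s)
\end{equation}
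is a conformal embedding of the right half-plane into a leaf. We call
the curve $s\mapsto\Phi_c(x,s)$ the \textit{solenoidal ray} of $x$.

\begin{definition}
The \textit{leaf relation} $E_c$ is the set of pairs
$(x,y)\in\sol\times\sol$ whose solenoidal rays lie on the same leaf of
$\RR_c$.
\end{definition}

The homeomorphism $\hat f_c$ permutes the leaves, and
$\hat f_c(\Phi_c(x,s))=\Phi_c(2x,2s)$. Therefore, in the group
$\sol\times\sol$,
\begin{equation}\label{double}
2E_c=E_c.
\end{equation}

\section{Topology of the regular leaf space}

\subsection{Periodic leaves}

For a periodic angle $\theta$, let $\hat\theta\in\sol$ be the backward
orbit of $\theta$ that stays in the cycle of $\theta$. For a repelling
periodic point $z$, define $\hat z\in\RR_c$ in the same way.

\begin{lemma}\label{periodic}
Two periodic angles satisfy $(\hat\theta,\hat\eta)\in E_c$ if and only
if $\theta\approx_c\eta$.
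\end{lemma}

\begin{proof}
Let the rays of angles $\theta$ and $\eta$ land at $z$ and $w$. As
$s\to0$, each coordinate of $\Phi_c(\hat\theta,s)$ converges to the
corresponding coordinate of $\hat z$. So the solenoidal ray of
$\hat\theta$ lies on the leaf of $\hat z$, and likewise for $\hat\eta$
and $\hat w$. It remains to show that $z=w$ whenever a path $\gamma$
in $\RR_c$ joins $\hat z$ to $\hat w$.

Let $p$ be a common period of $z$ and $w$. The open sets
$\{\pi_{-n}\notin P_c\}$ increase with $n$ and cover $\RR_c$. By
compactness, the path $\gamma_{-n}=\pi_{-n}\circ\gamma$ avoids $P_c$
for some multiple $n$ of $p$. Cover this path by a finite chain of
disks in $\C\setminus P_c$. The critical values of $f_c^{jp}$ lie in
$P_c$, so the branch $\phi_j$ of $f_c^{-jp}$ fixing $z$ continues
analytically along the chain. It carries $\gamma_{-n}$ to
$\gamma_{-n-jp}$. Both paths end at $w$, so the continuation of
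$\phi_j$ ends with the value $w$ at $w$.

These continuations are uniformly bounded, since
$G_c\circ\phi_j\le G_c$. Near $z$ they converge to the constant $z$,
since $z$ is repelling. By Vitali's theorem they converge to $z$ on
each disk of the chain in turn. Hence $w=z$.
\end{proof}

\subsection{The end at infinity}

\begin{lemma}\label{end}
Let $h:\RR_c\to\RR_{c'}$ be a homeomorphism, with $c'\ne0$. For every
$r>0$ there is $s>0$ such that $h(\{G>s\})\subset\{G'>r\}$.
\end{lemma}

\begin{proof}
The set
$C=\pi_0^{-1}(\{G_{c'}\le r\}\setminus\inte K_{c'})\subset\NN_{c'}$ is
compact and lies in $\RR_{c'}$. Choose $s>0$ larger than the maximum
of $G$ on $h^{-1}(C)$. Then $V=h(\{G>s\})$ is a non-empty connected
open set that misses $C$. So it lies in one of the two disjoint open
sets $\{G'>r\}$ and $\pi_0^{-1}(\inte K_{c'})$.

Suppose it lies in the second. For each $n$, the connected set
$\pi_{-n}(V)$ is then contained in one component $U_n$ of
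$\inte K_{c'}$, and $f_{c'}(U_{n+1})\subset U_n$. Being open, $V$
contains a whole fiber $\pi_{-N}^{-1}(\zeta)$ with
$\zeta\notin P_{c'}$. For $n>N$, the component $U_n$ therefore
contains all of $f_{c'}^{-(n-N)}(\zeta)$, and in particular a pair of
distinct points $\pm z$. So $f_{c'}$ is not injective on $U_n$, and
$0\in U_n$. Thus $U_{N+2}=U_{N+1}$ is the component containing $0$,
and it is mapped into itself. This forces $c'=0$, a contradiction.
\end{proof}

\section{Homeomorphisms}

\subsection{The action on solenoidal rays}

\begin{proposition}\label{translate}
Let $h:\RR_c\to\RR_{c'}$ be a homeomorphism, with $c'\ne0$. Then
$E_{c'}=\pm E_c+(\tau,\tau)$ for some $\tau\in\sol$ and some choice of
sign. If $h$ preserves orientation, the sign can be taken to be $+$.
\end{proposition}

\begin{proof}
By Lemma~\ref{end}, there is $s_0>0$ such that for $s\ge s_0$ we can
write
$$h(\Phi_c(x,s))=\Phi_{c'}(g(x,s),v(x,s)),$$
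with $g$ and $v$ continuous. Using compactness of $\sol$ and
Lemma~\ref{end} again, choose $r$ and then $s_1>s_0$ so that
\begin{equation}\label{levels}
v(x,s_0)<r<v(x,s_1)\qquad\text{for all }x\in\sol.
\end{equation}
By Lemma~\ref{affine}, $g(x,s)=ax+\tau+\rho(u(x,s))$ on
$\sol\times[s_0,s_1]$. In view of \eqref{chart}, $h$ maps the leaf
containing the ray of $x$ onto the leaf containing the ray of
$ax+\tau$. Since $h$ is a bijection on leaves,
\begin{equation}\label{transfer}
(x,y)\in E_c\iff(ax+\tau,\,ay+\tau)\in E_{c'}.
\end{equation}

We claim that $a=\pm2^k$ with $k\in\Z$. Otherwise $a=m/2^n$, where
$m$, possibly zero, is divisible by an odd integer $q>1$. The angle
$\theta=1/q$ is periodic and $q\hat\theta=0$, so $a\hat\theta=0$. Then
\eqref{transfer} gives $(\hat\theta,\hat0)\in E_c$. By
Lemma~\ref{periodic}, the rays of angles $1/q$ and $0$ land together,
which is impossible. This proves the claim. Now $x\mapsto ax+\tau$ is
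a bijection, so \eqref{transfer} and \eqref{double} give
$$E_{c'}=aE_c+(\tau,\tau)=\operatorname{sign}(a)\,E_c+(\tau,\tau).$$

Finally, suppose that $h$ preserves orientation. Use the coordinates
\eqref{chart} with $x=0$ in $\RR_c$ and with $x=\tau$ in $\RR_{c'}$.
In them, $h$ is the orientation preserving embedding
$$(t,s)\mapsto\bigl(at+u(\rho(t),s),\ v(\rho(t),s)\bigr)$$
of the strip $\R\times[s_0,s_1]$ into the plane. Let
$Q=[-T,T]\times[s_0,s_1]$, where $|a|T>\max|u|$. On $\partial Q$, the
straight line homotopy from this embedding to the affine map
$$(t,s)\mapsto\bigl(at,\ r+s-\tfrac12(s_0+s_1)\bigr)$$
avoids the point $(0,r)$. This follows from \eqref{levels} on the
horizontal sides, and from the choice of $T$ on the vertical ones. So
the image of $\partial Q$ has winding number $\operatorname{sign}(a)$
about $(0,r)$. For an orientation preserving embedding of $Q$ this
number is $0$ or $1$. Hence $a>0$.
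\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}
If $c=c'=0$, there is nothing to prove. Otherwise, replacing $h$ by
its inverse if necessary, we may assume $c'\ne0$. By
Proposition~\ref{translate}, $E_{c'}=E_c+(\tau,\tau)$. Applying
\eqref{double} to both parameters, we get
$$E_c+(\tau,\tau)=E_{c'}=2E_{c'}=2E_c+(2\tau,2\tau)=E_c+(2\tau,2\tau).$$
Subtracting $(\tau,\tau)$ from the first and last terms gives
$$E_c=E_c+(\tau,\tau)=E_{c'}.$$
By Lemma~\ref{periodic}, the relations $\approx_c$ and $\approx_{c'}$
coincide. By Proposition~\ref{rigid}, $c=c'$.
\end{proof}

The same argument describes what happens when orientation is ignored.

\begin{corollary}
For superattracting $c$ and $c'$, the spaces $\RR_c$ and $\RR_{c'}$
are homeomorphic if and only if $c'=c$ or $c'=\bar c$.
\end{corollary}

\begin{proof}
Complex conjugation is a homeomorphism $\RR_c\to\RR_{\bar c}$. It
sends the ray of $x$ to the ray of $-x$, so $E_{\bar c}=-E_c$.
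Conversely, given a homeomorphism, we may again assume $c'\ne0$. By
Proposition~\ref{translate}, $E_{c'}$ is the translate of $E_c$ or of
$E_{\bar c}$ by some $(\tau,\tau)$. The computation above then gives
$c'=c$ or $c'=\bar c$.
\end{proof}

\end{document}
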